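\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp critical values for adaptive multi-arm multi-stage trials with all pairwise testing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When treatments enter and leave a trial, or different centres randomise between different treatments, all pairs can be compared by least squares with an adjustment for period or centre. This paper determines the critical value that this analysis needs in order to control the familywise error rate (FWER) when the design of each stage may depend on the earlier data. For $K$ arms and $J\ge2$ stages the squared critical value is asymptotic to
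\[
K(J-1)\bigl(1-K^{-2/(J-1)}\bigr)+2\log J
\]
as $K+J\to\infty$, with no restriction on the relative sizes of $K$ and $J$. One adaptive interim analysis therefore raises the critical value from Tukey's $2\sqrt{\log K}$ to Scheff\'e's $\sqrt K$, and a second makes Scheff\'e's method fail as well. For the outer triangular boundary $a+bI$, an explicit bound on the FWER is given which holds for any number of stages, and the required value of $2ab$ is shown to be asymptotic to $K\log K$. For fixed $K$ and small levels, the largest FWER of this boundary is found together with its constant. Designs attaining each of the asymptotic results are constructed.
\end{abstract}

\section{Introduction}
Multi-arm multi-stage trials with all pairwise testing are used when no treatment can act as a control. \citet{WDJ} apply double triangular boundaries to each pair. \citet{GJBM} choose the boundaries to control the familywise error rate (FWER) over all pairs, and \citet{BJ} give closed testing versions. In the design of \citet{GJBM} all arms start together and the allocation is fixed in advance. They leave open the extension to added arms, pointing to the use of non-concurrent data and to time trends as the difficulties.

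The usual way to use such data is to fit a separate effect for each period \citep{Bofill,MS}. The same model, with patient subgroups or studies in place of periods, underlies personalised randomised trials \citep{Walker} and continuously updated network meta-analysis \citep{Nik}. If the design is pre-planned, each pairwise statistic has the canonical joint distribution \citep{JT}, and boundaries can be computed from it. In these settings, however, the choice of what to compare next often depends on the results so far \citep{tSG}. This paper asks what boundary then controls the FWER.

For two arms, \citet{RS74} showed that invariant adaptive allocation leaves the error rates of a sequential test unchanged. The argument does not extend to three arms \citep{JJT}. The largest error rate caused by adaptation in a two-stage trial was found by \citet{PH} and \citet{GB}, and for comparisons with a control by \citet{GBGK}. Those calculations do not involve indirect comparisons. For general adaptive linear models, the error of a single standardised coefficient can grow with the dimension and with the logarithm of the sample size \citep{Khamaru,Lin}, and there are upper bounds in terms of a log-determinant \citep{APS}. Without restrictions on the design, the self-normalised score admits a bound logarithmic in the number of steps in dimension one, but no non-trivial bound in higher dimensions \citep{CQRZ}. None of these results gives the critical value for $K$ arms and $J$ stages.

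In this work we show that this critical value is asymptotic to $\sqrt{R(K,J)}$, where
\begin{equation}\label{eq:R}
R(K,J)=K(J-1)\bigl(1-K^{-2/(J-1)}\bigr)+2\log J .
\end{equation}
No bound on the sample sizes is needed. Both halves of the proof rest on one fact about electrical networks: the same current crosses every level of the potential. This reduces all possible pairwise statistics to a finite set of about $K^K$ linear scores. It also shows how one further stage can turn a chosen score into a pairwise statistic.

The next section gives a simple design that illustrates the problem. Section~\ref{sec:method} defines the setting, proves the result for constant boundaries, and then treats triangular boundaries. Section~\ref{sec:num} evaluates the formulae, and the paper concludes with a discussion.

\section{Motivating example}\label{sec:example}
Consider an even number $K$ of equally effective treatments, with outcomes of unit variance. In the first stage $n$ patients are randomised to each. The second stage has two large sub-trials, one among the $K/2$ treatments that did best and one among the rest. The final analysis adjusts for the three groups of patients.

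As the second stage grows, the differences within each half become known. The estimated difference between a treatment in the upper half and one in the lower half then tends to the difference between the two first-stage averages, with reported variance $4/(nK)$. For large $K$ these averages are about $\sqrt{2/(\pi n)}$ above and below the overall mean, so the test statistic is about $\sqrt{2K/\pi}$. Tukey's critical value grows only like $2\sqrt{\log K}$, so its FWER tends to one.

\section{Methodology}\label{sec:method}
\subsection{Setting}
Let $\psi=(\psi_1,\dots,\psi_K)$ be the treatment effects. The null hypotheses are $H_{k,k^\star}:\psi_k=\psi_{k^\star}$ for $k\ne k^\star$. Each stage consists of finitely many \emph{blocks}, such as the patients recruited at one centre during that stage. An outcome is the sum of a treatment effect, an unknown block effect and an independent standard normal error.

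A \emph{Laplacian} with weights $\kappa_{lm}\ge0$ is the symmetric matrix $L$ with
\[
f^TLf=\sum_{l<m}\kappa_{lm}(f_l-f_m)^2 .
\]
The information matrix $\Lambda_j$ of stage $j$ is a Laplacian. A block with $n_l$ patients on treatment $l$ contributes $n_ln_m/\sum_in_i$ to the weight $\kappa_{lm}$. As usual we treat information as continuous, so every Laplacian can be obtained from two-arm blocks. Let the $l$th entry of $U_j$ be the sum, over the stage $j$ patients on treatment $l$, of the outcome minus its block mean.

An \emph{adaptive design} is any rule that chooses $\Lambda_j$ from the data of the earlier stages. This covers adding arms, dropping arms, changing the allocation and changing the sample size. Given the past,
\[
U_j\sim N(\Lambda_j\psi,\Lambda_j).
\]
Define
\[
L_j=\sum_{i\le j}\Lambda_i,\qquad S_j=\sum_{i\le j}U_i,\qquad W_j=S_j-L_j\psi .
\]
For fixed $f\in\mathbb R^K$, the process
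\begin{equation}\label{eq:M}
M_j(f)=\exp\bigl(\ip{f}{W_j}-f^TL_jf/2\bigr)
\end{equation}
is a positive martingale with mean one. By Ville's inequality it ever reaches $e^y$ with probability at most $e^{-y}$.

The hypothesis $H_{k,k^\star}$ is tested at stage $j$ only if $k$ and $k^\star$ are joined by a path of positive weights in $L_j$. The \emph{potential} $\phi$ of the ordered pair $(k,k^\star)$ is the vector that minimises $f^TL_jf$ subject to $f_k=1$ and $f_{k^\star}=0$, and vanishes outside their connected component. Writing $e_k$ for the $k$th unit vector, it satisfies
\begin{equation}\label{eq:pot}
\phi\in[0,1]^K,\qquad L_j\phi=I(e_k-e_{k^\star}),\qquad I=\phi^TL_j\phi>0 .
\end{equation}
This is the standard electrical description of a block design; see for example \citet{Rucker}. The least squares estimate solves $L_j\hat\psi=S_j$, so $\hat\psi_k-\hat\psi_{k^\star}=\ip{\phi}{S_j}/I$, with reported variance $1/I$. The test statistic is
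\[
Z_{(k,k^\star),j}=\frac{\ip{\phi}{S_j}}{\sqrt I},
\]
and $I$ is the \emph{information} of the pair. Under $H_{k,k^\star}$ we have $\ip{\phi}{S_j}=\ip{\phi}{W_j}$. Reversing the pair changes the sign of the statistic, so two-sided tests can be treated as one-sided tests of ordered pairs.

The FWER is the probability of rejecting a true null hypothesis at any stage. Futility rules are taken to be non-binding. All upper bounds below hold for every $\psi$, so they give control in the strong sense. All lower bounds are attained under the global null hypothesis.

\subsection{Two properties of the test statistics}
Let $L$ be a Laplacian and $\phi\in[0,1]^K$. For $u\in[0,1)$, let $\chi_u$ be the indicator vector of $\{l:\phi_l>u\}$. The \emph{current} across level $u$ is
\[
C(u)=\chi_u^TL\phi=\sum_{l,m:\ \phi_l>u\ge\phi_m}\kappa_{lm}(\phi_l-\phi_m).
\]
If $\phi$ is a potential, then $C(u)=I$ for every $u$ by \eqref{eq:pot}.

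The first lemma rounds a potential to the grid $G_N=\{0,1/N,\dots,1\}^K$ at a cost that does not depend on $L$. The sampling step is Maurey's empirical method \citep{Pisier}.

\begin{lemma}\label{lem:round}
Let $\phi$ be the potential of $(k,k^\star)$ in $L$, with information $I$. Let $f$ be the average of $\chi_{u_1},\dots,\chi_{u_N}$, where the $u_i$ are independent and uniform on $[0,1)$. Then $f\in G_N$, $f_k=1$, $f_{k^\star}=0$, and
\[
E(f)=\phi,\qquad E(f^TLf)\le I\Bigl(1+\frac{K-2}{N}\Bigr).
\]
\end{lemma}
\begin{proof}
Only the last inequality needs proof. For uniform $u$,
\[
E(\chi_u^TL\chi_u)=\sum_{l<m}\kappa_{lm}|\phi_l-\phi_m| .
\]
The vector $\chi_u$ takes at most $K-1$ values. Each has current $I$, and each pair with $\phi_l\ne\phi_m$ is separated by at least one of them. The sum is therefore at most $(K-1)I$. By independence, $E(f^TLf)=I+\{E(\chi_u^TL\chi_u)-I\}/N$.
\end{proof}

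The second lemma shows that one further stage can make a chosen vector into a potential. If some treatments are never used, it is applied to the remaining ones.

\begin{lemma}\label{lem:complete}
Let $L$ be a Laplacian. Let $\phi$ have distinct coordinates, with largest $\phi_k=1$ and smallest $\phi_{k^\star}=0$, and let $I>\max_uC(u)$. Then weights can be added between treatments that are adjacent in the order of $\phi$, so that $\phi$ becomes the potential of $(k,k^\star)$ with information $I$.
\end{lemma}
\begin{proof}
The current is constant between consecutive values of $\phi$. For a gap of length $\Delta$ with current $C$, add the weight $(I-C)/\Delta$ between its two treatments. This raises the current in that gap to $I$ and changes no other. The new Laplacian $L'$ is connected, and $\chi_u^TL'\phi=I$ for all $u$. These are the proper partial sums of the entries of $L'\phi$ in the order of $\phi$, and the full sum is zero. Hence $L'\phi=I(e_k-e_{k^\star})$.
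\end{proof}

We call such a stage a \emph{completion of $\phi$ to information $I$}.

\subsection{FWER for a constant boundary}
Suppose that $H_{k,k^\star}$ is rejected when $|Z_{(k,k^\star),j}|>c$ for some $j\le J$. Let $F_{K,J}(c)$ be the supremum of the FWER over all $\psi$ and all adaptive designs. Throughout, $K,J\ge2$, $D=J-1$, and $R=R(K,J)$ is given by \eqref{eq:R}. The function $D(1-K^{-2/D})$ increases with $D$ from $1-K^{-2}$ to $2\log K$. In particular $R\ge3K/4$, and $R\to\infty$ when $K+J\to\infty$.

\subsubsection{Critical values that control the FWER}
\begin{theorem}\label{thm:upper}
For every $\epsilon>0$, $F_{K,J}\bigl(\sqrt{(1+\epsilon)R}\bigr)\to0$ as $K+J\to\infty$.
\end{theorem}
\begin{proof}
Fix $\delta\in(0,1/4)$ and let $G=G_N$ with $N=\lceil K/\delta\rceil$. Then $\log|G|\le K\log K+K\log(3/\delta)$. Let $\phi$ be a potential at stage $j$ with information $I$, let $i\le j$ and let $z\ge0$. Since $f^TL_if\le f^TL_jf$, Lemma~\ref{lem:round} and Jensen's inequality give
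\begin{equation}\label{eq:net}
\ip{f}{W_i}\le z\sqrt{f^TL_if}\ \text{ for all }f\in G
\quad\Longrightarrow\quad
\ip{\phi}{W_i}\le z\sqrt{(1+\delta)I}.
\end{equation}
By passing to subsequences, it is enough to treat two cases.

\emph{Case 1: $K$ is bounded, or $K\to\infty$ with $D>(\log K)^2$.} Here $2\log(J|G|)\sim R$. Fix $f\in G$ and write $X_j=\ip{f}{W_j}$ and $A_j=f^TL_jf$. Almost surely $X_j=0$ when $A_j=0$.

Suppose that the largest value $z$ of $X_j/\sqrt{A_j}$ exceeds $\sqrt t$, and that it is attained at stage $j$. Let $s$ be the first stage with $A_s\ge\delta^2A_j$. Then $X_{s-1}\le\delta z\sqrt{A_j}$, so
\[
X_j-X_{s-1}\ge(1-\delta)\sqrt{tA_j}.
\]
There is a positive integer $i$, bounded by a constant $B_\delta$, such that $v=(1+\delta)^iA_s$ lies between $A_j$ and $(1+\delta)A_j$. Thus
\[
X_j-X_{s-1}\ge y:=(1-\delta)\sqrt{tv/(1+\delta)},\qquad A_j-A_{s-1}\le v .
\]
For fixed $s$ and $i$, the value $v$ is known before the stage $s$ outcomes are observed. Apply Ville's inequality from stage $s$ onwards, with $(y/v)f$ in \eqref{eq:M}. The last display holds for some $j$, with $v>0$, with probability at most $e^{-y^2/(2v)}\le e^{-(1-3\delta)t/2}$. Summing over $s$, $i$ and $f$, and using \eqref{eq:net},
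\[
F_{K,J}\bigl(\sqrt{(1+\delta)t}\bigr)\le B_\delta J|G|\,e^{-(1-3\delta)t/2}.
\]
This tends to zero for $t=(1+\delta)R/(1-3\delta)$.

\emph{Case 2: $K\to\infty$ with $D\le(\log K)^2$.} Enlarging the probability space if necessary, write $W_j-W_{j-1}=\Lambda_j^{1/2}\xi_j$, where $\xi_j$ is standard normal in $\mathbb R^K$ and independent of the past. Let $a_j(f)$ be the unit vector in the direction of $\Lambda_j^{1/2}f$, or a fixed unit vector if this is zero. Put
\[
Q_f=\sum_{j\le D}\ip{a_j(f)}{\xi_j}^2,\qquad T=\sum_{j\le D}|\xi_j|^2 .
\]
By the Cauchy--Schwarz inequality, $\ip{f}{W_j}\le\sqrt{Q_f\,f^TL_jf}$ for $j\le D$.

Since $a_j(f)$ is determined by the past, $Q_f$ and $T-Q_f$ are independent chi-squared variables on $D$ and $(K-1)D$ degrees of freedom. For $0<s<1$, apply Markov's inequality to $\exp[\lambda\{(1-s)Q_f-s(T-Q_f)\}]$ with $2\lambda(1-s)=1-1/K$. This gives
\[
P(Q_f\ge sT)\le K^{D/2}\Bigl(\frac{1-s}{1-s/K}\Bigr)^{(K-1)D/2}\le(eK)^{D/2}(1-s)^{(K-1)D/2}.
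\]
Take $s=1-K^{-2(1+\delta)/D}$. The bound multiplied by $|G|$ tends to zero. By concavity $s\le(1+\delta)(1-K^{-2/D})$, and $T\le(1+\delta)KD$ with probability tending to one. Hence $\max_{f\in G}Q_f\le(1+\delta)^2R$ with probability tending to one.

On this event, \eqref{eq:net} bounds every null statistic at the stages $j\le D$ by $(1+\delta)^{3/2}\sqrt R$. It gives the same bound for $\ip{\phi}{W_D}/\sqrt I$ when $\phi$ is a potential at stage $J$. Such a potential is known before the stage $J$ outcomes are observed. The remaining term $\ip{\phi}{W_J-W_D}/\sqrt I$ is therefore conditionally normal, with mean zero and variance at most one. Its maximum over all pairs is $O_P(\sqrt{\log K})=o_P(\sqrt R)$.

In both cases the theorem follows by taking $\delta$ small enough.
\end{proof}

The proof bounds $\ip{\phi}{W_j}/\sqrt I$ whether or not the hypothesis is true. The same critical value therefore gives simultaneous confidence intervals for all differences at all stages.

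\subsubsection{A least favourable design}
The factor $1-K^{-2/D}$ is the Gaussian distortion--rate expression for the share of the variance of $D$ observations that can be described with $\log K$ nats. To attain it, each arm must record its $D$ errors in its position among the other arms. We place a small fraction of the arms on a scale, and compare each remaining arm with the one nearest to its current position. Positions are updated by the linear recursion of the feedback code of \citet{SK}. Exploiting current estimates in this way is also in the spirit of the lower bounds of \citet{Khamaru}.

\begin{lemma}\label{lem:design}
Fix $A>0$ and $\epsilon\in(0,1)$, and let $K\to\infty$ with $1\le D\le A\log K$. There are designs with $D+1$ stages that have the following property under the global null hypothesis. With probability tending to one, a pre-specified pair finishes with a pre-specified information, and its statistic is at least
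\[
\sqrt{(1-\epsilon)KD(1-K^{-2/D})}.
\]
\end{lemma}
\begin{proof}
Fix a small $\delta\in(0,1/10)$ and define
\[
m=\lceil K^{1-\delta}\rceil,\quad r=K^{(2-6\delta)/D},\quad\theta=1-1/r,\quad P_j=K^{2\delta}r^j,\quad\kappa_j=P_j-P_{j-1}=\theta P_j .
\]
Then $\sqrt{P_D}=K^{1-2\delta}\le mK^{-\delta}$ and $D\theta\ge1/2$.

\emph{The design.} Place $m+1$ \emph{reference} arms at the grid points $0,1/m,\dots,1$. The pre-specified pair consists of those at $1$ and $0$. At each grid point in $[\delta,1-\delta]$ start $n=\lfloor(K-m-1)/m\rfloor$ \emph{mobile} arms. There are $(1-2\delta+o(1))K$ mobile arms, and any other arms are unused.

Consider a mobile arm with starting position $y_0$. In stage $j\le D$, let $x_j$ be the grid point nearest to $y_{j-1}$. Compare the arm with the reference arm at $x_j$ in a separate two-arm block of weight $\kappa_j$. Let $g_j$ be the standardised difference in that block, mobile minus reference, and set
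\[
y_j=y_{j-1}+\sqrt{\kappa_j}\,g_j/P_j .
\]
Let $\phi$ assign to each reference arm its grid point and to each mobile arm its final position $y_D$. The coordinates of $\phi$ are almost surely distinct. Stage $D+1$ completes $\phi$ to information $I=(1+2\delta)KD\theta$. The trial is abandoned if a position leaves $(0,1)$ or if the completion is impossible.

For the calculations, extend the grid to the whole line. The mobile arms are then independent and, up to translation, identically distributed. The $g_j$ are independent standard normal variables, and
\[
\operatorname{Var}(y_D-y_{j-1})=\sum_{i=j}^D\frac{\theta}{P_i}\le\frac1{P_j}\le K^{-2\delta}.
\]
By a normal tail bound, with probability tending to one no position leaves $(0,1)$, and the extension is not used.

\emph{The score.} Put $h_j=\sqrt{\kappa_j}(y_D-x_j)$. The arm contributes $\sum_jh_jg_j$ to $\ip{\phi}{S_D}$. Since $x_j$ depends only on $g_1,\dots,g_{j-1}$,
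\[
E(h_jg_j)=\theta,\qquad E(h_j^2)\le\theta+\kappa_j/m^2 .
\]
Also $h_j$ is the sum of a centred normal variable of variance at most one and a term bounded by one. The contribution of each arm thus has mean $D\theta$ and variance $O(D^2)$. By Chebyshev's inequality, with probability tending to one,
\begin{equation}\label{eq:score}
\ip{\phi}{S_D}\ge(1-3\delta)KD\theta .
\end{equation}

\emph{The currents.} For $u\in[i/m,(i+1)/m]$, the arm contributes to $C(u)$ at most
\[
Y_i=\sum_{j\le D}\kappa_j|y_D-x_j|\;\mathbf 1\bigl\{\text{the segment from $x_j$ to $y_D$ meets }[i/m,(i+1)/m]\bigr\}.
\]
A segment of length $\ell$ meets at most $m\ell+2$ of these intervals. Therefore
\[
\sum_{i\in\mathbb Z}E(Y_i)\le m\sum_jE(h_j^2)+2\sum_j\sqrt{\kappa_j}\,E|h_j|\le m\{D\theta+o(1)\}.
\]
At most $n$ arms start at each grid point. By translation invariance, for each fixed $i$ the sum of $Y_i$ over all mobile arms has mean at most $nm\{D\theta+o(1)\}\le K\{D\theta+o(1)\}$.

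With probability tending to one, $|h_j|\le\log K$ for every arm and stage. In that case $Y_i\le D\sqrt{P_D}\log K\le K^{1-\delta}$ for large $K$. Apply Bernstein's inequality to the variables $\min(Y_i,K^{1-\delta})$, which are independent across arms. Their sum exceeds $(1+\delta)KD\theta$ with probability at most $\exp(-c_\delta K^\delta)$, for some $c_\delta>0$. A union bound over the $m$ intervals shows that $\max_uC(u)<I$ with probability tending to one, so Lemma~\ref{lem:complete} applies.

\emph{The statistic.} The last stage adds to $\ip{\phi}{S_D}$ a conditionally normal term with mean zero and variance at most $I$. By \eqref{eq:score}, the final statistic is at least
\[
(1-3\delta)(1+2\delta)^{-1/2}\sqrt{KD\theta}-O_P(1).
\]
By concavity $\theta\ge(1-3\delta)(1-K^{-2/D})$, so the stated bound holds for small $\delta$. Multiplying all weights by a constant, while applying the same rule to the $g_j$, leaves the statistic unchanged. The final information can therefore be given any value.
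\end{proof}

\begin{theorem}\label{thm:lower}
For every $\epsilon\in(0,1)$, $F_{K,J}\bigl(\sqrt{(1-\epsilon)R}\bigr)\to1$ as $K+J\to\infty$.
\end{theorem}
\begin{proof}
Let $D_0=\lfloor A\log K\rfloor$. As $K\to\infty$,
\[
D_0(1-K^{-2/D_0})\sim A(1-e^{-2/A})\log K .
\]
Choose $A$ so large that $A(1-e^{-2/A})>2(1-\epsilon/4)$. Again we may pass to subsequences.

If $\log J=o(R)$, then $K\to\infty$. The result follows from Lemma~\ref{lem:design}, with $\min(D,D_0)$ in place of $D$ and $\epsilon/4$ in place of $\epsilon$.

Otherwise we may assume that $\log J$ is at least a fixed positive multiple of $R$, and hence of $K$. Put
\[
z_0=\sqrt{(2-\epsilon)K\log K},\qquad z_1=\sqrt{(2-\epsilon)\log J}.
\]
If $K\to\infty$, define an \emph{attempt} as follows. Run the design of Lemma~\ref{lem:design} with $D_0+1$ stages. With probability at least $1/2$ it gives a statistic $Z_0\ge z_0$, at a known information $I_0$. Then compare the pair directly in one block of weight $I_0z_1^2/z_0^2$, with standardised difference $g$. This leaves the potential unchanged, and the statistic becomes
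\[
\frac{z_0Z_0+z_1g}{\sqrt{z_0^2+z_1^2}} .
\]
When $Z_0\ge z_0$ and $g>z_1$ it exceeds $\sqrt{z_0^2+z_1^2}$, which is larger than $\sqrt{(1-\epsilon)R}$. If $K$ is bounded, an attempt is the direct comparison alone, and $z_1>\sqrt{(1-\epsilon)R}$ for large $J$.

In both cases an attempt uses $J^{o(1)}$ stages and succeeds with probability at least $J^{-1+\epsilon/2+o(1)}$. There is room for $J^{1-o(1)}$ independent attempts on the same arms, so one succeeds with probability tending to one.

It remains to account for the pooling of the attempts. Multiply the weights of the $i$th attempt by $\rho^i$. A completed attempt connects all the arms in use, and on connected networks the statistic is continuous in $(L,S)$. So for fixed $K$ and $J$, as $\rho\to\infty$, the pooled statistic at the end of a completed attempt tends almost surely to the statistic of that attempt alone. A large enough $\rho$ proves the theorem.
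\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, at every fixed level $\alpha\in(0,1)$, the smallest critical value that controls the FWER is asymptotic to $\sqrt{R(K,J)}$. For fixed $J$ this is $\sqrt{K(J-1)}$. Scheff\'e's critical value is asymptotic to $\sqrt K$, so with three stages its largest FWER tends to one. Once $J$ is large compared with $\log K$, the first term of $R$ levels off at $2K\log K$. Further stages then act only through the term $2\log J$.

\subsection{FWER for triangular boundaries}
The outer boundaries of the double triangular test are straight lines on the score scale. They reject $H_{k,k^\star}$ when
\[
|\ip{\phi}{S_j}|\ge a+bI,\qquad a,b>0,
\]
where $I$ is the current information of the pair. We place no limit on $I$. Rescaling the information shows that the largest FWER depends on $a$ and $b$ only through $x=2ab$, so we take $a=x$ and $b=1/2$.

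Let $F_K(x)$ be the supremum of the FWER over all $\psi$ and all adaptive designs with any finite number of stages. For comparison, in a pre-planned design each null score is a Brownian motion observed at its information times, so the FWER is at most $K(K-1)e^{-x}$.

\begin{theorem}\label{thm:tri}
For all $K\ge2$, $x>0$ and integers $N\ge1$,
\begin{equation}\label{eq:explicit}
F_K(x)\le K(K-1)(N+1)^{K-2}\exp\Bigl(-\frac{Nx}{N+K-2}\Bigr).
\end{equation}
For every $\epsilon\in(0,1)$, as $K\to\infty$,
\[
F_K\{(1+\epsilon)K\log K\}\to0,\qquad F_K\{(1-\epsilon)K\log K\}\to1 .
\]
\end{theorem}
\begin{proof}
Put $\lambda=N/(N+K-2)$. If $\ip{\phi}{W_j}\ge x+I/2$, then by Lemma~\ref{lem:round} some $f\in G_N$ with $f_k=1$ and $f_{k^\star}=0$ satisfies
\begin{equation}\label{eq:cross}
\ip{f}{W_j}\ge x+\lambda f^TL_jf/2 .
\end{equation}
This says that $M_j(\lambda f)\ge e^{\lambda x}$. Ville's inequality and a union bound over the ordered pairs and $f$ give \eqref{eq:explicit}. Taking $N=\lceil K\log K\rceil$ gives the first limit.

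At $I=2x$ the boundary is $Z\ge\sqrt{2x}$. The second limit follows from Lemma~\ref{lem:design} with this final information and $D=\lfloor A\log K\rfloor$, for $A$ large enough.
\end{proof}

For a fixed number of arms the largest FWER can be found more precisely.

\begin{theorem}\label{thm:const}
For fixed $K\ge3$, as $x\to\infty$,
\[
F_K(x)\sim\frac{K!\,\sqrt\pi}{\Gamma\{(K-1)/2\}}\;x^{(K-2)/2}\,e^{-x}.
\]
\end{theorem}
The proof is given in the Supporting Information. The factor $K!$ counts the rankings of the treatments. The design that attains the limit estimates the ranking from a small first stage, and afterwards compares only treatments that are adjacent in it.

\section{Numerical results}\label{sec:num}
Table~\ref{tab:R} compares $\sqrt{R(K,J)}$ with Tukey's single-stage critical value. The entries $\sqrt R$ are leading terms only. They do not depend on $\alpha$ and should not be used as boundaries.

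\begin{table}[h]
\centering
\caption{Tukey's two-sided 5\% critical value on the $Z$ scale, and the leading term $\sqrt{R(K,J)}$ of the critical value for adaptive designs.}\label{tab:R}
\begin{tabular}{c|c|cccc}
$K$ & Tukey & $J=2$ & $J=3$ & $J=5$ & $J=9$\\\hline
10 & 3.2 & 3.4 & 4.5 & 5.5 & 6.3\\
20 & 3.5 & 4.6 & 6.3 & 8.1 & 9.4\\
50 & 4.0 & 7.2 & 10.0 & 13.2 & 15.9\\
100 & 4.3 & 10.1 & 14.1 & 19.1 & 23.5
\end{tabular}
\end{table}

The bound \eqref{eq:explicit} does give a guarantee at every $K$, although a conservative one. With four arms, $2ab=12.4$ controls the FWER at 5\% for every adaptive design, as is seen by taking $N=10$. With ten arms, $2ab=44.3$ is enough, taking $N=30$. The Bonferroni values for pre-planned designs are $5.5$ and $7.5$.

By Theorem~\ref{thm:const}, the ratio of the largest FWER to the pre-planned bound $K(K-1)e^{-x}$ is asymptotic to $\sqrt{\pi x}$ for three arms, $4x$ for four arms and $6\sqrt\pi\,x^{3/2}$ for five arms.

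\section{Discussion}
This work determines, to first order, the critical value needed for all pairwise testing when indirect and non-concurrent comparisons are pooled by least squares and the design may depend on the data. The squared critical value for a balanced single-stage trial is about $4\log K$. Under adaptation it is about $K$ with two stages, and it rises to about $2K\log K$ once the number of stages is large compared with $\log K$. The model is correctly specified throughout, so the inflation is caused by the adaptation and not by an unmodelled time trend.

A design with several blocks per stage can be run one block at a time. Theorems~\ref{thm:tri} and~\ref{thm:const} therefore hold unchanged for a platform trial with one block per period. Theorem~\ref{thm:upper} also applies to such a trial, but the designs behind Theorem~\ref{thm:lower} need several blocks per stage.

The results have limits. The variance is known, and apart from \eqref{eq:explicit} the statements are asymptotic. The least favourable designs use very unequal sample sizes, and a particular adaptive rule may need a much smaller boundary. The results also concern only the pooled least squares statistic. Tests that combine stages with pre-specified weights \citep{BK,BJ} remain valid under adaptation. A trial that uses the pooled statistic should therefore restrict its adaptations in advance and calibrate the boundary to them. Finding the critical value when the allocation ratios are bounded is a natural next problem.

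\newpage
\begin{center}\LARGE\textbf{Supporting Information}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

The two sections below prove Theorem~\ref{thm:const}. They use the method of mixtures \citep{RS70} with Dirichlet$(1/2,\dots,1/2)$ weights, as in minimax coding of a multinomial source \citep{XB}. Write $d=K-2$ and
\[
V=\int\prod_{i=0}^d\Delta_i^{-1/2}\,d\Delta_1\cdots d\Delta_d=\frac{\pi^{(d+1)/2}}{\Gamma\{(d+1)/2\}},
\]
where the integral is over positive $\Delta_0,\dots,\Delta_d$ with sum one. The claim is that
\[
F_K(x)\sim K!\,V(x/\pi)^{d/2}e^{-x}.
\]

\section{The upper bound in Theorem~\ref{thm:const}}
Fix an ordered pair $(k,k^\star)$ and $\epsilon>0$. We bound the probability of a crossing $\ip{\phi}{W_j}\ge x+I/2$, separately for large and small $I$.

\emph{Crossings with $I>2(1+\epsilon)x$.} Take $N=\lceil x^2\rceil$ in \eqref{eq:cross}. The vector $f$ there has $f^TL_jf\ge I$, since the potential is the minimiser. Put $\mu=(2+\epsilon)/(2+2\epsilon)$, which is less than $\lambda$ for large $x$. Then
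\[
\log M_j(\mu f)\ge\mu x+\mu(\lambda-\mu)(1+\epsilon)x=\Bigl(1+\frac{\epsilon^2}{4+4\epsilon}\Bigr)x-o(1).
\]
There are $O(x^{2d})$ choices of $f$, so these crossings have probability $o(e^{-x})$.

\emph{Crossings with $I\le2(1+\epsilon)x$.} Now take $N=\lceil2x\rceil$. Let $\sigma$ be one of the $d!$ orderings of the treatments that begin with $k$ and end with $k^\star$. Let $n=(n_0,\dots,n_d)$ be non-negative integers with sum $N$. Denote by $f_{\sigma,n}$ the vector that decreases from $1$ to $0$ along $\sigma$ in steps $n_i/N$. For a small $\eta>0$ define
\[
w_0(n)=N^{1/2}\prod_{i=0}^d(n_i+1)^{-1/2},\qquad
w(n)=\begin{cases}\eta^{-1/4}w_0(n),&\min_in_i\le2\eta N,\\ w_0(n),&\text{otherwise,}\end{cases}
\]
and consider the martingale
\[
\mathcal M_j=\sum_{\sigma,n}w(n)M_j(f_{\sigma,n}).
\]
Comparison with the integral $V$ gives $\sum_nw_0(n)\sim VN^{d/2}$. The terms with $\min_in_i\le2\eta N$ make up a fraction $O(\sqrt\eta)+o(1)$ of this sum. Hence
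\begin{equation}\label{eq:M0}
\mathcal M_0=d!\,V(2x)^{d/2}\{1+O(\eta^{1/4})+o(1)\}.
\end{equation}

At a crossing, choose $\sigma$ so that $\phi$ is non-increasing along it, and let $\Delta_0,\dots,\Delta_d$ be the successive gaps. The random vector of Lemma~\ref{lem:round} is $f_{\sigma,n}$, where $n$ has the multinomial law $q$ with index $N$ and probabilities $\Delta_i$. By Jensen's inequality and that lemma,
\begin{equation}\label{eq:jensen}
\log\mathcal M_j\ge E_q\log M_j(f_{\sigma,n})+E_q\log\frac{w(n)}{q(n)}
\ge x-\frac{d(1+\epsilon)}2+E_q\log\frac{w(n)}{q(n)} .
\end{equation}
We show that the last term is at least $(d/2)\log(2\pi e)-o(1)$, uniformly in $\Delta$.

Suppose first that every $\Delta_i\ge\eta$. By Stirling's formula the entropy of $q$ is
\[
\frac d2\log(2\pi eN)+\frac12\sum_i\log\Delta_i+o(1),
\]
uniformly on this set. By Jensen's inequality,
\[
E_q\log w(n)\ge-\frac d2\log N-\frac12\sum_i\log\Delta_i-o(1).
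\]
Adding the two gives the claim.

Suppose instead that some $\Delta_i<\eta$. Stirling's formula and the inequality $\prod_i\Delta_i^{n_i}\le\prod_i(n_i/N)^{n_i}$ give $q(n)\le Bw_0(n)$ for all $n$, with $B$ depending only on $K$. By Markov's inequality, $n_i\le2\eta N$ with probability at least $1/2$. The last term of \eqref{eq:jensen} is therefore at least $\frac18\log(1/\eta)-\log B$. This gives the claim when $\eta$ is small.

So at a crossing $\mathcal M_j\ge(1-o(1))(2\pi)^{d/2}e^{x-d\epsilon/2}$. By Ville's inequality and \eqref{eq:M0}, these crossings have probability at most
\[
d!\,V(x/\pi)^{d/2}e^{-x}\,e^{d\epsilon/2}\{1+O(\eta^{1/4})+o(1)\}.
\]
Sum over the $K(K-1)$ ordered pairs. Letting $x\to\infty$, and then $\epsilon,\eta\to0$, proves the upper bound. \hfill$\square$

\section{The lower bound in Theorem~\ref{thm:const}}
Let $\Theta$ be the set of vectors with distinct coordinates, largest $1$ and smallest $0$. It consists of $K!$ open simplices of dimension $d$, each carrying Lebesgue measure in the intermediate coordinates. Write $\Delta_i(\psi)$ for the gaps of $\psi\in\Theta$. Given $\epsilon>0$, choose a continuous probability density $p$ with compact support in $\Theta$ such that
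\begin{equation}\label{eq:prior}
p(\psi)\le\frac{1+\epsilon}{K!\,V}\prod_i\Delta_i(\psi)^{-1/2}.
\end{equation}
The log-likelihood ratio of the effects $f$ against the global null hypothesis is
\[
\ell_j(f)=\ip{f}{S_j}-f^TL_jf/2 .
\]
Put $\mathcal L_j=\int e^{\ell_j(f)}p(f)\,df$. For a stopping time $\tau$, a change of measure gives
\begin{equation}\label{eq:change}
P_0(\tau<\infty)=\int E_\psi\bigl(\mathcal L_\tau^{-1};\ \tau<\infty\bigr)\,p(\psi)\,d\psi .
\end{equation}

\emph{The design.} Stage 1 puts weight $x^{2/3}$ on every pair. Let $k$ and $k^\star$ be the treatments with the largest and smallest first-stage estimates. For $j=1,2$, let $\phi^{(j)}$ maximise $\ell_j(f)$ subject to $f_k=1$ and $f_{k^\star}=0$.

Stage 2 completes $\phi^{(1)}$ to information $I_2=2x-2x^{3/4}$. Stage 3 completes $\phi^{(2)}$ to information $I_3=2x-x^{3/4}$. Each later stage completes $\phi^{(2)}$ to information $I_j=I_{j-1}+1/x$, until $2x+x^{3/4}$ is reached. The trial is abandoned if a completion is impossible.

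Let $\tau$ be the first $j\ge3$ with $\ell_j(\phi^{(2)})\ge x$, and let $\tau=\infty$ if there is none. At these stages $\phi^{(2)}$ is the potential of $(k,k^\star)$, so $\tau<\infty$ implies a rejection.

\emph{Behaviour under a fixed $\psi$ with $p(\psi)>0$.} With probability tending to one, $\psi_k=1$ and $\psi_{k^\star}=0$, and we have $\phi^{(1)}=\psi+O_P(x^{-1/3})$. Let $L_\psi$ be the Laplacian of the path through the treatments in the order of $\psi$, with weights $1/\Delta_i(\psi)$. Then
\[
L_2=2xL_\psi+O_P(x^{3/4}),\qquad W_2=O_P(\sqrt x),\qquad\phi^{(2)}=\psi+O_P(x^{-1/2}).
\]
The currents of $\phi^{(2)}$ in $L_2$ are thus $I_2+O_P(x^{2/3})$. Hence all the completions are possible with probability tending to one.

Uniformly over the later stages, $L_j-L_2=O_P(x^{3/4})$. By Doob's maximal inequality, applied conditionally on the first two stages, $W_j-W_2=O_P(x^{3/8})$ uniformly as well. Since $L_j\phi^{(2)}=I_j(e_k-e_{k^\star})$,
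\[
\ell_j(\phi^{(2)})=I_j/2+\ip{\phi^{(2)}}{W_j}=I_j/2+O_P(\sqrt x).
\]
With probability tending to one, this is below $x$ at stage 3 and above $x$ at the last stage. Its $O(x^{7/4})$ increments after stage 3 are $N\{1/(2x),1/x\}$, so the largest of them tends to zero in probability. Therefore $P_\psi(\tau<\infty)\to1$ and $\ell_\tau(\phi^{(2)})=x+o_P(1)$.

\emph{The mixture at the crossing.} For $h$ with $h_k=h_{k^\star}=0$, the definition of $\phi^{(2)}$ gives $\ip{h}{S_2-L_2\phi^{(2)}}=0$. Hence
\[
\ell_\tau(\phi^{(2)}+h)=\ell_\tau(\phi^{(2)})+\ip{h}{\zeta}-h^TL_\tau h/2,
\]
where
\[
\zeta=(L_\tau-L_2)(\psi-\phi^{(2)})+W_\tau-W_2=o_P(\sqrt x).
\]
In particular $\ell_\tau(\psi)=x+O_P(1)$. For $f\in\Theta$ outside a fixed neighbourhood of $\psi$, the difference $f-\psi$ is bounded away from the constant vectors. Thus $\ell_\tau(f)-\ell_\tau(\psi)\le-cx+O_P(\sqrt x)$ uniformly, for some $c>0$, and these $f$ make a negligible contribution to $\mathcal L_\tau$.

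Near $\psi$ the integral is Gaussian. The matrix $L_\psi$ with the rows and columns of $k$ and $k^\star$ removed has determinant $\sum_i\Delta_i/\prod_i\Delta_i=1/\prod_i\Delta_i$. Consequently
\[
\mathcal L_\tau=\{1+o_P(1)\}\,e^x(\pi/x)^{d/2}\,p(\psi)\prod_i\Delta_i(\psi)^{1/2}.
\]
By \eqref{eq:prior}, \eqref{eq:change} and Fatou's lemma,
\[
\liminf_{x\to\infty}\frac{F_K(x)}{K!\,V(x/\pi)^{d/2}e^{-x}}\ge\frac1{1+\epsilon}.
\]
Letting $\epsilon\to0$ completes the proof. \hfill$\square$

\end{document}
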